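\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1: #2.}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\def\rig{\mathrm{rig}}\def\urig{\mathrm{urig}}\def\ur{\mathrm{ur}}
\def\an{\mathrm{an}}\def\red{\mathrm{red}}
\def\O{\mathcal{O}}\def\cD{\mathcal{D}}\def\cY{\mathcal{Y}}
\def\D{\mathbb{D}}\def\P{\mathbb{P}}\def\m{\mathfrak{m}}
\def\fB{\mathfrak{B}}\def\fC{\mathfrak{C}}\def\fE{\mathfrak{E}}
\def\fF{\mathfrak{F}}\def\fG{\mathfrak{G}}\def\fM{\mathfrak{M}}
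\def\fP{\mathfrak{P}}\def\fS{\mathfrak{S}}\def\fT{\mathfrak{T}}
\def\fU{\mathfrak{U}}\def\fV{\mathfrak{V}}\def\fW{\mathfrak{W}}
\def\fX{\mathfrak{X}}\def\fY{\mathfrak{Y}}\def\fZ{\mathfrak{Z}}
\def\phi{\varphi}

\begin{document}

\title{Existence and comparison of N\'eron models of formally finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth, separated and quasi-paracompact rigid space has a N\'eron model in the sense of Bosch and Schl\"oter if and only if its Raynaud-type uniform structure has a N\'eron model of formally finite type, and that the two models agree. We then give a necessary and sufficient condition for an arbitrary smooth uniformly rigid group to have a N\'eron model. Every quasi-compact group satisfies this condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$ and arbitrary residue field $k$. A formal $R$-scheme $\fX$ is of locally formally finite (ff) type if it is locally the formal spectrum of a quotient of some $R[[S_1,\dots,S_m]]\langle T_1,\dots,T_n\rangle$. It is of locally topologically finite (tf) type if, in addition, $\pi$ generates an ideal of definition. Besides its rigid generic fiber $\fX^\rig$, it has a uniformly rigid generic fiber $\fX^\urig$, defined by Kappen \cite{Ka1}, on which only bounded functions are admitted locally. Every uniformly rigid space $X$ has an underlying rigid space $X^{\mathrm r}$. Every quasi-separated, quasi-paracompact rigid space $X$ has a Raynaud-type uniform structure $X^\ur$, the uniformly rigid generic fiber of a quasi-paracompact model of locally tf type.

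\begin{defi}[\cite{BS}, \cite{Ka2}]
A N\'eron model of a smooth rigid space $X$ is a smooth formal $R$-scheme $\fX$ of locally tf type with a morphism $\phi:\fX^\rig\to X$ which induces a bijection $\Hom(\fZ,\fX)\to\Hom(\fZ^\rig,X)$ for every smooth $\fZ$ of locally tf type. N\'eron models of smooth uniformly rigid spaces are defined by replacing tf with ff and $\rig$ with $\urig$.
\end{defi}

The main result of \cite{Ka2} compares the two notions for groups.

\begin{thm}[Kappen, \cite{Ka2} 7.4--7.6]\label{kappen}
Let $G$ be a smooth quasi-paracompact rigid group. Then $(\fG,\phi^\ur)$ is a N\'eron model of $G^\ur$ in the following cases.
\begin{enumerate}
\item $\fG$ is a smooth quasi-paracompact formal group scheme of locally tf type, and $\phi:\fG^\rig\to G$ is a homomorphism and a retrocompact open immersion whose image contains all formally unramified points, including those over infinite extensions of $K$.
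\item The unramified points of $G$ are bounded, and $(\fG,\phi)$ is the N\'eron model of $G$.
\item $G$ is the analytification of a smooth algebraic group with a N\'eron lft-model which is quasi-compact or commutative, and $\fG$ is the completion of that model.
\end{enumerate}
\end{thm}

Our first theorem removes the group structure and all conditions on $\phi$, and it includes the converse.

\smallskip
\noindent\textbf{Theorem \ref{comparison}.} \textit{Let $X$ be a smooth, separated and quasi-paracompact rigid space. Then $X$ has a N\'eron model if and only if $X^\ur$ has one. If $(\fX,\phi)$ is the N\'eron model of $X$, then $(\fX,\phi^\ur)$ is that of $X^\ur$.}
\smallskip

In particular, finite unramified extensions suffice in Theorem \ref{kappen} (i), and the hypothesis ``quasi-compact or commutative'' can be deleted from (iii).

The N\'eron models in these statements are all of locally tf type. For other uniformly rigid groups, existence was known for generic fibers of smooth formal groups and for groups obtained by certain completion and descent constructions, such as the uniformly rigid tori used in \cite{CK}; see \cite{Ka2} Section 7. The introduction of \cite{Ka3} describes general existence criteria as apparently out of reach. Our second theorem gives such a criterion for all groups.

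Put $\D=\Spf R[[u]]$. A \emph{pointed family} in a uniformly rigid group $G$ is a morphism $g:(\fS\times\D^n)^\urig\to G$ with $g(s,0)=e$, where $\fS$ is smooth and affine of ff type. The Taylor coefficients of all pointed families generate an $R$-algebra $\cD$ of distributions on $G$ supported at $e$ (Section \ref{pointed}).

\smallskip
\noindent\textbf{Theorem \ref{existence}.} \textit{For a smooth uniformly rigid group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has a N\'eron model.
\item There is a morphism $Q\to G$, with $Q$ quasi-compact, through which all pointed families factor.
\item For each $n$, the elements of $\cD$ of order at most $n$ form a finite $R$-module.
\end{enumerate}
In particular, every quasi-compact smooth uniformly rigid group has a N\'eron model.}
\smallskip

Here $G$ is not assumed to be commutative, or even to have a formal model. Together, the two theorems also characterize the quasi-paracompact rigid groups that have a N\'eron model. Two questions remain open: we do not know whether (ii) follows from the existence of a N\'eron model of $G^{\mathrm r}$, and we prove that the N\'eron model of a quasi-compact group is quasi-compact only when $k$ is perfect.

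Let us indicate the proofs. For Theorem \ref{comparison} we show that every morphism from a smooth affine test object of ff type to $X^\ur$ factors through a smooth test object of tf type. Chai \cite{Ch} already used Popescu's theorem to treat N\'eron models of ff type in affine situations, as reported in \cite{Ka3}. To reach non-affine targets, we combine it with Kappen's theorems on closures of graphs and an iteration in the manner of Elkik \cite{El}.

For Theorem \ref{existence}, we first construct the completion of the N\'eron model at the identity as the dual of $\cD$. The finiteness of $\cD$ comes from a volume argument modeled on the use of $\omega$-minimal components in \cite{BLR} 4.3, and we use the classical method of generating an algebraic group by products of subvarieties. The whole model is then a quotient by a flat equivalence relation. Descent of morphisms to a general uniformly rigid space is not known (\cite{Ka2} Section 4.5). We prove the cases we need by a generic translation in the style of Weil.

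\section{Formal geometry}

\subsection{Conventions}
Fix an algebraic closure $\bar K$ of $K$, with valuation ring $\bar R$ and residue field $\bar k$. The letters $R'$, $R''$ denote valuation rings of finite extensions of $K$; the fraction field and residue field of $R'$ are $K'$ and $k'$. Products are over $R$ or $K$. Numbers in \cite{Ka2} refer to the arXiv version.

We write $\hat\Delta_\fY$ for the completion of $\fY\times\fY$ along the diagonal. A smooth affine $\fZ$ of ff type \emph{has coordinates} if $\Omega^1_{\fZ/R}$ has a basis $dz_1,\dots,dz_n$. This holds locally, and it gives an isomorphism $\fZ\times\D^n\to\hat\Delta_\fZ$, written $(z,w)\mapsto(z,z+w)$. We use the following results.

\begin{itemize}
\item If $\Spf A$ is smooth of ff type, then $R\to A$ is regular, and each completed local ring of $A$ at a maximal ideal becomes a product of power series rings over a suitable $R'$ with uniformizer $\pi$ (\cite{Ka2} 2.14, 2.17).
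\item (Popescu; \cite{St} Tag 07GC.) If $A$ is noetherian and $R\to A$ is regular, then $A$ is a filtered colimit of smooth $R$-algebras.
\item (Flattening; \cite{BL} 4.1, \cite{Ab} 5.8.1.) Let $\fY'\to\fY$ be an adic morphism of finite type between noetherian formal schemes. Suppose that locally the map of spectra is flat off the locus of an ideal of definition. Then its strict transform under the blowup of a suitable open ideal of $\fY$ is flat.
\end{itemize}

\subsection{A factorization theorem}
In this subsection, a hat denotes $\pi$-adic completion and a subscript $n$ denotes reduction modulo $\pi^n$.

\begin{thm}\label{factor}
Let $A$ be a $\pi$-adically complete noetherian $R$-algebra such that $R\to A$ is regular. Let $\cY\to\Spec A$ be the blowup of an ideal containing a power of $\pi$. Let $g:\hat\cY\to\fM$ be a morphism to a flat formal $R$-scheme of tf type with smooth generic fiber. Then there are
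\begin{enumerate}
\item a smooth $R$-algebra $B$ with a homomorphism $B\to A$,
\item a projective morphism $\cY_B\to\Spec B$ which is an isomorphism over $K$ and satisfies $\cY_B\otimes_BA=\cY$,
\item a morphism $\gamma:\hat\cY_B\to\fM$ which induces $g$ and is smooth on rigid generic fibers.
\end{enumerate}
\end{thm}

\begin{proof}
\step{1}{Spreading out the blowup}
Embed $\cY$ in $\P^r_A$. As $A$ is regular, $\O_\cY$ has a finite resolution $F^\bullet$ by vector bundles with $F^0=\O$. By Popescu's theorem, the complex $F^\bullet$ is defined over a smooth $R$-algebra $C$ mapping to $A$. For a $C$-algebra $B$, let $\cY_B\subseteq\P^r_B$ be defined by $H^0(F^\bullet\otimes B)$.

The cone of $C\to R\Gamma(\P^r_C,F^\bullet)$ is perfect and becomes acyclic over $A_K$. After enlarging $C$, we may assume that it is acyclic over $C_K$ and that $\cY_C\to\Spec C$ is an isomorphism over $K$. Then some $\pi^a$ is zero on this cone in the derived category.

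Call a smooth $R$-algebra $B$ with $C\to B\to A$ a \emph{stage} if $F^\bullet\otimes B_1$ is exact in negative degrees. If $B$ is a stage, or if $B=A$, then $\cY_{B,n}$ is flat over $R_n$ and is resolved by $F^\bullet\otimes B_n$. Hence, for all $n$,
\begin{equation}\label{coh}
\pi^a\text{ kills }H^1(\cY_{B,n},\O)\text{ and the cokernel of }B_n\to H^0(\cY_{B,n},\O).
\end{equation}

Every smooth $B$ with $C\to B\to A$ maps to a stage over $A$. Indeed, in the factorization $B_1\to B_1\otimes_kA_1\to A_1$, the first map is flat, and the kernel of the second is locally generated by a regular sequence. By Nakayama's lemma and faithful flatness, $F^\bullet\otimes B_1$ is exact in negative degrees at all points in the image of $\P^r_{A_1}$. Its non-exactness locus therefore projects to a closed set $V(b_1,\dots,b_s)\subseteq\Spec B$ that misses the image of $\Spec A$. Then $B[z]/(\sum b_iz_i-1)$ is a stage.

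\step{2}{The constants}
Put $\Omega=\Omega^1_{\fM/R}$, and cover $\fM$ by finitely many open sets $\Spf R\langle x\rangle/J$. Since $\fM^\rig$ is smooth, there is an $h$ such that, on each of them, multiplication by $\pi^h$ on $J/J^2$ factors through the conormal map, and multiplication by $\pi^h$ on $\Omega$ factors through a finite free module. By Grothendieck's existence theorem, $g^*\Omega$ comes from a coherent sheaf on $\cY$, and this sheaf is locally free on $\cY_K=\Spec A_K$. So there are maps
\[
\theta=(\theta_1,\dots,\theta_N):g^*\Omega\to\O^N,\qquad\sigma:\O^N\to g^*\Omega,\qquad\sigma\theta=\pi^b .
\]
Put $c=a+b+h$, $m=c+1$ and $l=2c+1$. Choose a stage $B$ over which $g$, $\theta$, $\sigma$ and the relation $\sigma\theta=\pi^b$ are defined modulo $\pi^{2l}$. The polynomial ring $B'=B[t_1,\dots,t_N]$ is again a stage, for any choice of the images of the $t_i$ in $A$. Write $\cY'=\cY_{B'}$.

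\step{3}{Correcting approximate morphisms}
Let $n\ge m+c$, and let $f:\cY'_n\to\fM$ reduce to $g_m$. By \cite{Il} III.2.2 and flatness, the obstruction to extending $f$ to $\cY'_{n+m}$ is an element $o$ of
\[
T=\Ext^1_{\cY'_m}(Lg_m^*L_{\fM_m/R_m},\O).
\]
The local Ext sheaf is killed by $\pi^h$. The group $H^1(\cY'_m,\mathcal Hom(g_m^*\Omega,\O))$ is killed by $\pi^{a+b}$, because of $\theta$, $\sigma$ and \eqref{coh}. Thus $\pi^cT=0$.

The natural map $\pi^n\O/\pi^{n+m}\O\to\pi^{n-c}\O/\pi^{n+1}\O$ is multiplication by $\pi^c$ on $\O/\pi^m$. By functoriality, the obstruction to extending $f_{n-c}$ to $\cY'_{n+1}$ is therefore $\pi^co=0$. Iterating, we obtain a morphism $\hat\cY'\to\fM$ congruent to $f$ modulo $\pi^{n-c}$.

Apply this with $n=2l$ to the morphism obtained by adding the derivation $\pi^l\sum t_i\theta_i$ to $g_{2l}$. We get $\gamma:\hat\cY'\to\fM$ such that, for local functions $x$ on $\fM$,
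\begin{equation}\label{spray}
\gamma^*x\equiv g^*x+\pi^l\sum t_i\theta_i(dx)\pmod{\pi^{2l-c}}.
\end{equation}

At an $R'$-valued point of $\hat\cY'$, the derivative of $\gamma$ with respect to $t$ is a map $\pi^l\theta':\gamma^*\Omega\otimes R'\to(R')^N$ with $\theta'\equiv\theta$ modulo $\pi^m$. Hence every $\omega\in\ker\theta'$ has $\pi^b\omega$ divisible by $\pi^m$. As $\ker\theta'$ is saturated and $b<m$, it is a torsion module. So $\gamma^\rig$ is smooth.

\step{4}{Recovering $g$}
For $\tau\in A^N$, let $\gamma_\tau:\hat\cY\to\fM$ be obtained from $\gamma$ by $t\mapsto\tau$. Suppose that $\gamma_\tau\equiv g$ modulo $\pi^s$ with $s\ge2l-c$, as is the case for $\tau=0$ and $s=2l-c$. Modulo $\pi^{s+m}$, the difference $g-\gamma_\tau$ is $\pi^s\delta$ for some $\delta:g_m^*\Omega\to\O_{\cY_m}$. By \eqref{coh}, $\pi^{c-b}\delta\sigma$ is the image of some $v\in A^N$. Then $\pi^c\delta=\sum v_i\theta_i$ modulo $\pi^m$.

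Put $\tau'=\tau+\pi^{s-l-c}v$. The error term in \eqref{spray} is $\pi^{2l-c}$ times an integral power series in $t$, and $s+l-2c=s+1$. Therefore
\[
\gamma_{\tau'}^*x-\gamma_\tau^*x\equiv\pi^{s-c}\sum v_i\theta_i(dx)\equiv\pi^s\delta(dx)\pmod{\pi^{s+1}}.
\]
So $\gamma_{\tau'}\equiv g$ modulo $\pi^{s+1}$. The iteration converges to a $\tau$ with $\gamma_\tau=g$, and $B'\to A$, $t\mapsto\tau$, has the required properties.
\end{proof}

\section{Uniformly rigid geometry}

From now on, $C,F,P,W,Y,Z$ denote the uniformly rigid generic fibers of formal schemes called $\fC,\fF,\fP,\fW,\fY,\fZ$.

\subsection{Closed subspaces and treelike coverings}\label{trees}
We recall some facts from \cite{Ka1}. Morphisms to a semi-affinoid space correspond to $K$-algebra homomorphisms. A normal affine model contains all power-bounded functions. Closed subspaces of semi-affinoid spaces are defined by ideals, and they have flat schematic closures in given models. Uniformly rigid groups are separated. In particular, the equalizer of two morphisms to a group is closed, and a morphism from a reduced space to a group is determined by its effect on $\bar K$-points.

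Let $\fY$ be affine, flat and normal. Every admissible covering of $Y$ is refined by the leaves of a finite rooted tree of normal affine formal schemes $\fY_v=\Spf A_v$ with root $\fY$. Here the children of $v$ are the completions of the members of an affine open covering of a blowup of $\Spec A_v$, in an ideal containing a power of $\pi$; see the beginning of the proof of \cite{Ka2} 5.10. By normality, this blowup is an isomorphism off a closed set $\Sigma_v\subseteq V(\pi)$ of codimension at least two in $\Spec A_v$. We call $\Sigma_v$ the \emph{center}.

\subsection{Morphisms to Raynaud-type spaces}

\begin{prop}\label{throughtf}
Let $X$ be a smooth, separated and quasi-paracompact rigid space, and let $\fZ=\Spf A$ be smooth and connected of ff type. Every morphism $f:Z\to X^\ur$ has the form $h^\ur\circ j^\urig$, where $j:\fZ\to\fB$ is a morphism to a smooth affine formal scheme of tf type and $h:\fB^\rig\to X$ is smooth.
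\end{prop}

\begin{proof}
Let $\fM$ be a flat separated model of $X$ of locally tf type, and let $\Gamma\subseteq\fZ\times\fM$ be the schematic closure of the graph of $f$. Let $\fZ_\pi$ be the formal spectrum of $A$ with its $\pi$-adic topology. By \cite{Ka2} 4.11 and 5.3, $\Gamma$ is proper over $\fZ$ and is the completion of a closed formal subscheme $\Gamma_\pi\subseteq\fZ_\pi\times\fM$ that is proper over $\fZ_\pi$. In particular, we may take $\fM$ quasi-compact.

All closed points of $\Gamma_\pi$ and of $\Gamma_\pi\times_{\fZ_\pi}\Gamma_\pi$ lie over closed points of $\fZ$. The completed local rings there are thus those of $\Gamma$ and of $\Gamma\times_\fZ\Gamma$. Since $\Gamma\to\fZ$ is an isomorphism on generic fibers, it follows that $\O_{\Gamma_\pi}[1/\pi]$ is flat over $A$ and that the ideal of the diagonal of $\Gamma_\pi$ is killed by a power of $\pi$.

By flattening, there is a blowup $\cY$ as in Theorem \ref{factor} such that the strict transform $\Gamma'\to\hat\cY$ is flat. Then $\Gamma'\times_{\hat\cY}\Gamma'$ is $R$-flat, so the ideal of the diagonal vanishes. Thus $\Gamma'\to\hat\cY$ is a flat proper monomorphism. As $\hat\cY$ is connected, it is an isomorphism.

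We obtain $g:\hat\cY\to\fM$. Apply Theorem \ref{factor}, and put $\fB=\Spf\hat B$ and $h=\gamma^\rig$. Then $f$ and $h^\ur\circ j^\urig$ agree on $\bar K$-points, so they are equal.
\end{proof}

\subsection{A descent argument}

\begin{prop}\label{descent}
Let $G$ be a uniformly rigid group. Let $q:\fC'\to\fC$ be an adic, quasi-finite and faithfully flat morphism of affine formal schemes of ff type, with $\fC$ smooth and $\fC'$ normal. Let $c':C'\to G$ be a morphism whose two pullbacks to $C'\times_CC'$ agree, and let $c:C(\bar K)\to G(\bar K)$ be the induced map. Assume that
\begin{enumerate}
\item $\fC=\D$, or that
\item there is a morphism $\delta:\hat\Delta_\fC^\urig\to G$ given on points by $(x,y)\mapsto c(x)^{-1}c(y)$.
\end{enumerate}
Then $c$ is induced by a morphism $C\to G$.
\end{prop}

\begin{proof}
We may assume that $\fC=\Spf A$ is connected and has coordinates $z_1,\dots,z_d$. Let $\fC^\an$ be the analytic locus of the adic space $\mathrm{Spa}(A,A)$, cf.\ \cite{Hu} 1.9. It is quasi-compact, and it contains points at which $\pi=0$ unless $\fC$ is of tf type. Its quasi-compact open subsets are the $\fW^\an$, where $\fW$ is a \emph{chart}, that is, an open part of the blowup of an open ideal of $\fC$.

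Call $\xi\in\fC^\an$ \emph{good} if it lies in some $\fW^\an$ such that $c|_W$ is induced by a morphism. It suffices to show that all points are good. Indeed, finitely many such charts then cover a common blowup, so they give an admissible covering of $C$, and the morphisms glue.

Choose a tree for $\fC'$ as in Section \ref{trees}, each of whose leaves is mapped by $c'$ into an open semi-affinoid subspace of $G$. Say that $\xi'\in(\fC')^\an$ \emph{avoids the centers} if it lifts to a leaf in such a way that, at each vertex on the way, its support is not in the center.

\step{1}{If $\xi'$ avoids the centers, then $q(\xi')$ is good}
Near the lift of $\xi'$, the map of adic spaces from the leaf to $\fC'$ is an open immersion. So $\xi'$ lies in a chart $\fW'$ of $\fC'$ with $c'(W')\subseteq U$, where $U\subseteq G$ is open and semi-affinoid. By flattening, after blowing up open ideals we may assume that $\fW'$ is faithfully flat over a chart $\fW$ of $\fC$. The pullbacks to $W'$ of the functions on $U$ descend to $W$, and they define the required morphism $W\to U$.

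A point whose support is not in the center lifts to a child, by the valuative criterion of properness. If $\pi(\xi)\neq0$, then any point over $\xi$ avoids the centers. The same holds for all $\xi$ in case (i): the rings $A_v$ then have dimension two, so the centers consist of maximal ideals, and these are not supports of analytic points. It remains to treat case (ii) with $\pi(\xi)=0$.

\step{2}{Some translate of $\xi$ is good}
Represent a point over $\xi$ by a morphism $\Spf\kappa^+\to\fC'$, where $\kappa$ is a complete algebraically closed non-archimedean field over $k$ and $\kappa^+\subseteq\kappa^\circ$ is an open valuation ring. Choose a topologically nilpotent $a\in A$ with $a(\xi)\ne0$, so that $k((a))\subseteq\kappa$.

For an affine $\fY$ of ff type, let $\fY_\kappa$ be the base change to $\kappa$ of the rigid generic fiber of $\fY_k\hat\otimes_kk[[a]]$. Its dimension is at most that of $\O(\fY)/\pi$. The set $\fY(\kappa^+)$ is open in $\fY_\kappa(\kappa)$ for the metric topology, which we use in this step. Call a nonempty set of $\kappa$-points \emph{thick} if near none of its points it is contained in an analytic germ of dimension $<d$. Nonempty open subsets of thick sets are thick.

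For $w\in(aR[a])^d$, let $\tau_w:\fC\to\fC$ be the morphism $z\mapsto z+w(z)$. In local coordinates on the $d$-dimensional manifold $\fC_\kappa$, the points $\tau_w(\xi)$ form the set $(ak[a])^d$. This set is thick, because $ak[a]$ has no isolated points. The morphism $\fC'_\kappa\to\fC_\kappa$ is flat and quasi-finite, hence finite and surjective on germs. So the preimage of this set in $\fC'(\kappa^+)$ is thick as well. Retain only its points with $a\neq0$.

The center of the root defines a closed analytic subset of dimension $<d$. After removing it, we still have a thick set. Its points lift to the children, and at these lifts the maps of $\kappa$-analytic spaces are local isomorphisms. So some child contains a thick set of lifts. Continuing down the tree, we find a point which avoids the centers and lies over some $\tau_w(\xi)$. By Step 1, this $\tau_w(\xi)$ is good.

\step{3}{Translating back}
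Let $\fW$ be a chart which shows that $\tau_w(\xi)$ is good. By continuity, $\xi$ lies in a chart $\fW_1$ with $\tau_w(\fW_1^\an)\subseteq\fW^\an$. On $W_1$, the formula
$c(z)=c(\tau_wz)\,\delta(z,\tau_wz)^{-1}$
exhibits $c$ as a morphism.
\end{proof}

\section{Distributions and the formal fiber of the identity}

In this section and the next, $G$ is a smooth uniformly rigid group of dimension $d$.

\subsection{The algebra $\cD$}\label{pointed}
Let $(\hat\O,\m)$ be the completed local ring of $G$ at $e$. Let $V_n$ be the $K$-dual of $\hat\O/\m^{n+1}$. Then $V=\bigcup V_n$ is the algebra of distributions, and $G$ acts on each $V_n$ through $\Ad$.

Let $\Spf A$ be flat of ff type. An element of $A\otimes_RV$ can be written as $\sum a_i\otimes v_i$ with $a_i\in A$ linearly independent modulo $\pi$. Its \emph{content} is the $R$-span of the $v_i$; it is the smallest submodule $M$ such that the element lies in $A\otimes M$.

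A pointed family $g$ over $\fS=\Spf A$ induces a homomorphism
\[
g^*:\hat\O\to A_K[[u_1,\dots,u_n]],\qquad g^*f=\sum_\alpha\langle c_{g,\alpha},f\rangle u^\alpha,\qquad c_{g,\alpha}\in A\otimes_RV_{|\alpha|}.
\]

\begin{defi}
Let $\cD\subseteq V$ be the sum of the contents of all the $c_{g,\alpha}$, and put $\cD_n=\cD\cap V_n$.
\end{defi}

Inverses and external products $g(y)h(z)$ of pointed families are pointed families, and the content of $c_{g,\alpha}c_{h,\beta}$ is the product of the two contents. So $\cD$ is an $R$-subalgebra stable under inversion. A small polydisc around $e$ gives an \'etale pointed family, so $\cD$ spans $V$. To generate $\cD$, it suffices to use connected $\fS$ with coordinates.

\begin{prop}\label{bounded}
Suppose that all pointed families factor through a morphism $Q\to G$ with $Q$ quasi-compact. Then each $\cD_n$ is a finite $R$-module.
\end{prop}

\begin{proof}
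There are finitely many open semi-affinoid subspaces $U_i\subseteq G$ whose preimages cover $Q$ admissibly. Their preimages then cover the domain of every pointed family admissibly.

Let $g$ be a pointed family whose domain $\fZ=\Spf A_g$ is connected and equipped with coordinates. Let $R_g$ be the localization of $A_g$ at the prime ideal $(\pi)$. It is a discrete valuation ring with uniformizer $\pi$. Define $l_{g,\alpha},r_{g,\alpha}\in A_g\otimes_RV_{|\alpha|}$ by
\[
f\bigl(g(z)^{-1}g(z+w)\bigr)=\sum\langle l_{g,\alpha},f\rangle w^\alpha,\qquad
f\bigl(g(z+w)g(z)^{-1}\bigr)=\sum\langle r_{g,\alpha},f\rangle w^\alpha .
\]
Let $L_{g,N}$ and $M_{g,N}$ be the $R_g$-spans of the $l_{g,\alpha}$ and of the $r_{g,\alpha}$ with $|\alpha|\le N$. Then $M_{g,N}=\Ad(g)L_{g,N}$.

\step{1}{A uniform bound}
We claim that for each $n$ there is a lattice $V_n^0\subseteq V_n$ such that, for all $g$ and all $N$,
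\begin{equation}\label{uniform}
M_{g,N}\cap(R_g\otimes_RV_n)\subseteq R_g\otimes_RV_n^0,
\end{equation}
and likewise for $L_{g,N}$. We treat $M_{g,N}$; the other case is symmetric.

Choose a tree for $\fZ$ whose leaves map into the $U_i$. By repeated use of \cite{Ka2} 5.8, there are a leaf $\Spf A'$ and a generic point of $\Spec A'/\pi$ whose image in each vertex on the way is a generic point of the special fiber. These images are not in the centers. Let $R^*\supseteq R_g$ be the local ring of $A'$ at this point; it is a discrete valuation ring.

Taylor expansion with respect to $z$ extends to the open subspace defined by the leaf, and it maps $A'$ into $R^*[[w]]$. This follows by induction along the path. Indeed, each child is topologically generated by elements of the local ring at the chosen point of its parent, and Taylor's formula applies to power series in these generators.

Let the leaf map into $U_i$, and let $\Spf B$ be an affine model of $U_i$, fixed once and for all. Then $B$ maps into $A'$. Let $I\subseteq B\hat\otimes B$ be the diagonal ideal. For $f\in\hat\O$, the function $f(x'x^{-1})$ on the formal neighborhood of the diagonal of $U_i$ is congruent modulo $I^{n+1}$ to some $f_1\in\pi^{-c}B\hat\otimes B$. Here $c$ depends only on $f$, $n$ and $B$.

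Let $v=\sum a_\alpha r_{g,\alpha}$, with $a_\alpha\in R_g$, have order at most $n$. In the coordinates $(x,x'x^{-1})$, the ideal $I^{n+1}$ is generated by $\m^{n+1}$, so $v$ annihilates it. Hence $\langle v,f\rangle$ is the linear combination, with coefficients $a_\alpha$, of the Taylor coefficients of $f_1(g(z),g(z+w))$. It therefore lies in $\pi^{-c}R^*$, and hence in $\pi^{-c}R_g$. Letting $f$ run through a basis of $\hat\O/\m^{n+1}$ and $U_i$ through its finite list, we obtain \eqref{uniform}.

\step{2}{Families of maximal volume}
Fix $N$. By Step 1, $L_{g,N}\subseteq R_g\otimes V_N^0$ for all $g$. The colength is finite when $g$ is \'etale. Choose $g$ for which it is minimal.

Let $h$ be any pointed family with connected domain and coordinates, and let $g'$ be the restriction of $(y,z)\mapsto h(y)g(z)$ to a connected component of the product. Varying $z$ and $y$ separately, we see that $L_{g',N}$ contains both $L_{g,N}$ and $\Ad(g)^{-1}L_{h,N}$. Minimality gives $L_{g',N}=R_{g'}L_{g,N}$. Hence
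\[
l_{h,\alpha}\in R_{g'}M_{g,N}\qquad\text{for }|\alpha|\le N\text{ and all components }g'.
\]
The map $(A_h/\pi)\otimes_k(R_g/\pi)\to\prod_{g'}R_{g'}/\pi$ is injective, since the product of the two domains is smooth. Write $l_{h,\alpha}=\sum a_i\otimes v_i$ with the $a_i$ independent modulo $\pi$. Expanding the $v_i$ in a basis of the lattice $M_{g,N}$, we conclude that $v_i\in M_{g,N}$. Setting $u=0$, we find that $M_{g,N}$ contains the contents of the $c_{h,\alpha}$ for all $h$ and all $|\alpha|\le N$.

An element of $\cD_n$ lies in the sum of finitely many contents. So it lies in $M_{g,N}$ for some $N$ and the corresponding $g$. By \eqref{uniform}, it lies in $V_n^0$.
\end{proof}

\subsection{The formal Lie group dual to $\cD$}
Until the end of Section \ref{slices}, we assume that all $\cD_n$ are finite over $R$. Then $\cD$ is free, with a basis adapted to the filtration. Put
\[
\O=\Hom_R(\cD,R)=\{f\in\hat\O\;;\;g^*f\in A[[u]]\text{ for all pointed families }g\},
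\]
and $\O^+=\O\cap\m$. The ring $\O$ is closed in $\hat\O$, and $\O_K$ is dense in $\hat\O$.

A \emph{pointed polydisc} $p$ consists of a pointed family together with an $R$-morphism $\Spf R'[[s_1,\dots,s_j]]\to\fS\times\D^n$ that maps the origin into the zero section. It defines a morphism to $G$, also called $p$, and a homomorphism $p^*:\O\to R'[[s]]$. We may enlarge $R'$ and form external products and inverses.

\begin{prop}\label{liegroup}
The formal scheme $\fF=\Spf\O$ is a formal group isomorphic to $\D^d$ as a formal scheme, and $F$ and $G$ have the same completion at $e$. Every pointed family $g$ induces a morphism $\tilde g:\fS\times\D^n\to\fF$. There is a pointed polydisc $p$, with domain $\fP=\D^d_{R'}$, such that $\tilde p:\fP\to\fF$ is finite and flat.
\end{prop}

\begin{proof}
Call a pointed polydisc $p$ \emph{finite} if $k'[[s]]/(p^*\O^+)$ is artinian. In that case $K'[[s]]/(p^*\m)$ is artinian too, so $j\le d$. Choose a finite $p$ with $j$ maximal, possibly zero.

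We claim that $\O/\pi\to k'[[s]]$ is injective. Suppose that $f\in\O\setminus\pi\O$ maps to zero. Some $g^*f$ is nonzero modulo $\pi$. Complete at a closed point of $\fS$, extend $R'$, and substitute suitable powers of one variable $t$ for all variables. This gives a pointed curve $\gamma$ with $\gamma^*f\neq0$ in $k'[[t]]$.

Put $p_1(s,t)=p(s)\gamma(t)^{-1}$. Since $\cD$ is an algebra, the coproduct of $f$ has the form $1\otimes f+\sum f_i\otimes f_i'$, with $f_i'\in\O$ and with $f_i\in\O^+$ tending to zero $\m$-adically. As $p=p_1\gamma$, we get $\gamma^*f=p^*f=0$ in $k'[[s,t]]/(p_1^*\O^+)$. So $t$ is nilpotent in this ring, and its quotient by $t$ is artinian. Thus $p_1$ is finite, contradicting the maximality of $j$. This proves the claim, and it follows that $\O\subseteq R'[[s]]$.

Choose finitely many $f_i\in\O^+$ whose images generate an ideal of finite colength in $k'[[s]]$. They define $R[[X]]\to\O\subseteq R'[[s]]$, and $R'[[s]]$ is finite over $R[[X]]$. So $\O$ is a complete noetherian local ring of dimension $j+1$ with residue field $k$. The completion of $\O_K$ at $e$ surjects onto $\hat\O$, whence $j=d$.

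By Chevalley's lemma, the ideals $\O\cap\m^n$ tend to zero in the adic topology of $\O$. That topology is therefore the product topology on $\Hom_R(\cD,R)$, and the multiplication and inversion of $\cD$ make $\fF$ a formal group.

The ring $\O\hat\otimes\bar k=\Hom_R(\cD,\bar k)$ embeds into the product of the reduced rings $(A\otimes_R\bar k)[[u]]$, taken over all pointed families. A reduced connected noetherian formal group over a perfect field is smooth (\cite{SGA3} VII$_{\mathrm B}$, 3.3 and 5.2). So $\fF\cong\D^d$, and the surjection onto $\hat\O$ is an isomorphism. Finally, $\tilde p$ is a finite morphism between regular local rings of equal dimension, hence flat.
\end{proof}

\subsection{The morphism from $F$ to $G$}
So far, $F$ and $G$ are related only through their completions at $e$.

\begin{prop}\label{local}
There is a monomorphism of groups $\iota:F\to G$ which induces the identification of the completions at $e$, and $\iota\circ\tilde g^\urig=g$ for all pointed families $g$.
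\end{prop}

\begin{proof}
\step{1}{Compatible pairs}
For a semi-affinoid space $Y$, call $a:Y\to G$ and $b:Y\to F$ \emph{compatible} if $a(y)^{-1}a(y')=b(y)^{-1}b(y')$ on all infinitesimal neighborhoods of the diagonal of $Y\times Y$. Compatibility is stable under pullback. Each pair $(g,\tilde g)$ is compatible, because the required identities hold modulo every power of $(u)$.

If $a$ and $a'$ are compatible with the same $b$, then their equalizer is open as well as closed. Indeed, if they agree at $y_0$, then taking $y=y_0$ shows that they agree on all infinitesimal neighborhoods of $y_0$.

\step{2}{The morphism $p$ is constant on the fibers of $\tilde p$}
Let $E=P\times_FP$, and let $E_0\subseteq E$ be the equalizer of the two pullbacks of $p$. By Step 1, $E_0$ is open and closed, so it is a finite flat equivalence relation on $P$. Let $\O_1\subseteq R'[[s]]\otimes K$ be its ring of invariants, and let $F_1=P/E_0$ be the corresponding semi-affinoid space. Then $\O_1$ is a domain. The finite flat morphism $F_1\to F$ has open diagonal, so it is \'etale.

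The origin of $P$ maps to a point $e_1\in F_1$ over $e$. This point is $K$-rational, since $E_0$ contains the product of the origin with itself. Taylor expansion at $e_1$ embeds $\O_1$ into $\hat\O$.

Let $g:Z\to G$ be a pointed family. The locus $Z_0\subseteq Z\times_FP$ where $g$ and $p$ agree is open and closed, and it contains the product of the zero section with the origin. So $Z_0$ is finite and faithfully flat over $Z$. The map $Z_0\to P\to F_1$ descends to a lift $Z\to F_1$ of $\tilde g$, which maps the zero section to $e_1$. Hence, if $f\in\O_1\cap R'[[s]]$, then $g^*f$ is a power-bounded function on $Z$, and so it lies in $A[[u]]$. As $g$ was arbitrary, $f\in\O$. Thus $F_1=F$ and $E_0=E$.

\step{3}{Descent along curves}
Let $\gamma_1,\dots,\gamma_d:\D\to\fF$ be the coordinate axes. The normalization $\fC'$ of $\D\times_{\gamma_i,\fF}\fP$ is finite over $\D$. It is also flat over $\D$, being normal of dimension two. By Step 2 and Proposition \ref{descent} (i), the morphism $C'\to P\to G$ descends to $c_i:\D^\urig\to G$. The morphisms $c_i$ and $\gamma_i$ agree on the completion at $0$, as one checks at a point of $C'$ over the origin of $P$.

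The product $\gamma_1\cdots\gamma_d:\D^d\to\fF$ is an isomorphism. Composing its inverse with $c_1\cdots c_d$ defines $\iota$, which is the identity on completions at $e$. The equations saying that $\iota$ is a homomorphism and that $\iota\tilde g=g$ define closed subspaces which contain all infinitesimal neighborhoods of the zero sections. Hence they hold everywhere.

\step{4}{Injectivity}
The kernel of $\iota$ is \'etale and semi-affinoid, hence finite. Its schematic closure is a finite flat normal subgroup of $\fF$. Let $\fF'$ be the quotient. The morphism $\fF\to\fF'$ is finite and faithfully flat, so $\fF'\cong\D^d$ as a formal scheme. Step 3, applied to $\fF\to\fF'$ and $\iota$, produces a morphism $F'\to G$ which is the identity on completions at $e$. This morphism is a pointed family, so $\O\subseteq\O(\fF')$. Therefore $\fF'=\fF$, and the kernel is trivial.
\end{proof}

\section{Slices and the construction of the model}\label{slices}

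\subsection{Germs}
A \emph{test map} is a morphism $g:Z\to G$ with $\fZ$ smooth and affine of ff type. If $\fY$ is flat and affine of ff type, we call $y:Y\to G$ \emph{smoothable} if it is the composite of the generic fiber of some $\fY\to\fZ$ with a test map. Products, inverses and pullbacks of smoothable maps are smoothable.

For a test map $g$, the morphism $g(z)^{-1}g(z')$ on $\hat\Delta_\fZ^\urig$ is locally a pointed family. By Proposition \ref{local}, for every smoothable $y$ there is thus a unique morphism
\[
\Delta y:\hat\Delta_\fY\to\fF\qquad\text{with}\qquad\iota(\Delta y(z,z'))=y(z)^{-1}y(z').
\]
For $z\in\fY(\bar k)$, the \emph{germ} of $y$ at $z$ is $\Delta y(z,\cdot)$. It maps the completion of $\fY_{\bar k}$ at $z$ to $\fF_{\bar k}$.

An \emph{algebraic germ} is the restriction of the germ of a test map to $\hat T_t$, where $T$ is a reduced $\bar k$-scheme of finite type with a morphism to $\fZ$, and $t\in T(\bar k)$. Inverses and external products of algebraic germs are algebraic germs: use test maps such as $g(z)^{-1}g(z_0)h(y_0)^{-1}h(y)$, and keep $z_0$ and $y_0$ constant.

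\begin{lem}\label{subgroup}
There is a smallest closed formal subscheme $H\subseteq\fF_{\bar k}$ through which all algebraic germs factor. It is a subgroup, it is stable under $\mathrm{Aut}(\bar k/k)$, and it is the image of a finite algebraic germ $\sigma:\hat T_t\to\fF_{\bar k}$ with $T$ smooth.
\end{lem}

\begin{proof}
Among the finite algebraic germs with $T$ smooth, choose $\sigma$ with $\dim\hat T_t$ maximal, and let $H$ be its schematic image. Suppose that some algebraic germ does not factor through $H$. Then its restriction to some formal arc does not either. By Greenberg's approximation theorem \cite{Gr}, we may take this arc to be the completion of a smooth algebraic curve. If $\gamma$ is the resulting algebraic germ, then $\gamma^{-1}(H)$ is finite. So the external product of the inverse of $\gamma$ with $\sigma$ is a finite germ of larger dimension, a contradiction.

Thus $H$ is the smallest closed formal subscheme with the stated property, and it is Galois stable. It is a subgroup because $\sigma(x)^{-1}\sigma(x')$ factors through it.
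\end{proof}

\subsection{Slices}

\begin{defi}
A \emph{slice} is a smoothable map $p:P\to G$, where $\fP$ is nonempty, affine, and smooth of relative dimension $d$ over some $R'$, such that at each point of $\fP(\bar k)$
\begin{enumerate}
\item the germ of $p$ is finite, and
\item an ideal of definition of $\fP$ is nilpotent on the preimage of $H$ under this germ.
\end{enumerate}
\end{defi}

Slices exist. To see this, take $\sigma$ as in Lemma \ref{subgroup}, coming from a test map $g$, and put $r=\dim H$. We may take $T$ affine and connected. For large $R'$, the morphism $T\to\fZ$ is defined over $k'$, and by smoothness it lifts to $\fT\to\fZ$ with $\fT$ smooth of tf type over $R'$. After enlarging $R'$, choose a linear subspace $\tau:\D^{d-r}_{R'}\to\fF$ whose special fiber meets $H$ in a finite scheme. Put
\[
\fP=\fT\times_{R'}\D^{d-r}_{R'},\qquad p(x,u)=g(x)\,\iota(\tau(u)).
\]
Since $H$ is a Galois-stable subgroup containing all algebraic germs, $u$ is nilpotent on the preimage of $H$ under each germ of $p$. This gives (ii), and it gives (i) wherever the algebraic germ of $T$ is finite.

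The latter condition holds near $t$. Indeed, suppose that the fiber over $e$ of the germ at $t$ has length $\ell$. By semicontinuity, at nearby points the $\ell$-th infinitesimal neighborhood in that fiber has length at most $\ell$, which forces the fiber to be finite. Shrinking $\fT$ now yields a slice.

For a smoothable $y$ and a slice $p$, let $\fE(y,p)\subseteq\fY\times\fP$ be the schematic closure of $Y\times_GP$.

\begin{lem}\label{flatcover}
The projection $\fE(y,p)\to\fY$ is adic, flat and quasi-finite. As $p$ varies, the images cover $\fY$.
\end{lem}

\begin{proof}
Write $\fE=\fE(y,p)$. Any closed point of $\fE$ lifts to a point $(z,x)\in\fE(R'')$, and then $y(z)=p(x)$. Let $\hat\fY$, $\hat\fP$ and $\hat\fE$ be the completions of the base changes from $R$ to $R''$ at the reductions of these points. We have morphisms
\[
\Delta y(z,\cdot):\hat\fY\to\fF_{R''},\qquad\Delta p(x,\cdot):\hat\fP\to\fF_{R''}.
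\]
The second is finite by (i). It is flat because $\hat\fP$ is Cohen--Macaulay of dimension $d+1$. Their fiber product is therefore $R$-flat. Since $\iota$ is a monomorphism, its generic fiber is the locus where $y=p$. Hence
\begin{equation}\label{localform}
\hat\fE=\hat\fY\times_{\fF_{R''}}\hat\fP,
\end{equation}
and this is finite and flat over $\hat\fY$.

The germ of $y$ maps the completion of $(\fY_\red\otimes\bar k)_\red$ into $H$, by Lemma \ref{subgroup}. By (ii) and \eqref{localform}, an ideal of definition of $\fP$ is thus nilpotent on $\hat\fE$ modulo an ideal of definition of $\fY$. This holds at all closed points, so $\fE\to\fY$ is adic, and then it is flat and quasi-finite.

Finally, lift a given closed point of $\fY$ to $z\in\fY(R'')$. Take any slice $p$ and a point $x\in\fP(R'')$, with $R''\supseteq R'$. Then $y(z)p(x)^{-1}p$ is a slice on $\fP\otimes_{R'}R''$ whose image contains $y(z)$. So the images of the projections contain all closed points. They are open, so they cover $\fY$.
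\end{proof}

\subsection{The quotient}

\begin{prop}\label{model}
There are a smooth separated formal $R$-group scheme $\fG$ of locally ff type, whose completion at the identity is $\fF$, and an \'etale monomorphism of groups $\phi:\fG^\urig\to G$, such that every test map is induced by a morphism to $\fG$.
\end{prop}

\begin{proof}
Let $\fP$ now be the disjoint union of all slices, up to isomorphism, with its map $p:P\to G$. For smoothable $y$, write $\fE(y)=\fE(y,p)$. By Lemma \ref{flatcover}, $\fE(y)\to\fY$ is an fppf covering. Being flat, it is compatible with any base change $\fY'\to\fY$ with $\fY'$ flat over $R$. Put $\fE=\fE(p)$, with projections $s,t:\fE\to\fP$. This is a closed equivalence relation; transitivity holds because $\fE\times_\fP\fE$ is $R$-flat. Let $\fG=\fP/\fE$ be the quotient fppf sheaf on schemes over $\Spf R$.

\step{1}{The quotient as a formal algebraic space}
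Restrict $\fE$ to a finite union $\fP'$ of slices. As $s$ is adic, $s^{-1}(\fP'_\red)$ is a scheme of finite type. Let $\mathcal I$ be the ideal of its schematic image under $t$. This ideal is open, and it is an ideal of definition because $\fE$ contains the diagonal. By flat base change, both $s^*\mathcal I$ and $t^*\mathcal I$ define the schematic image of the scheme of triples $x_0\sim x_1\sim x_2$ with $x_0\in\fP'_\red$ under the projection to $(x_1,x_2)$. So $\mathcal I$ is invariant.

By Artin's theorem on flat equivalence relations (\cite{St} Tag 04S6), the quotients of the schemes $V(\mathcal I^n)$ are separated algebraic spaces of finite type over $R$. They form an adic system of thickenings whose colimit is the quotient of $\fP'$. As $\fP'$ grows, these quotients are open in one another. So $\fG$ is a separated formal algebraic space of locally ff type, and $\fP\to\fG$ is adic, faithfully flat and locally quasi-finite.

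\step{2}{The group law}
Let $y$ be smoothable. The formal scheme $\fE(y)\times_\fY\fE(y)$ is $R$-flat, so its map to $\fP\times\fP$ factors through $\fE$. Thus $\fE(y)\to\fP$ descends to a morphism $[y]:\fY\to\fG$, functorially in $\fY$. We have
\begin{equation}\label{cartesian}
\fY\times_\fG\fP=\fE(y).
\end{equation}
Indeed, this is clear when $y$ is a pullback of $p$, and the general case follows by descent along $\fE(y)\to\fY$. In particular, $[y]$ determines $y$.

Apply this construction to $p(x)p(x')$, to $p(x)^{-1}$ and to $e$. By functoriality, the resulting morphisms descend to a group structure on $\fG$ for which $[yy']=[y][y']$.

\step{3}{Representability}
The reduction of $\fG_\red\otimes\bar k$ is a separated group algebraic space locally of finite type over $\bar k$. So it is a scheme in which every finite set of closed points lies in an affine open set (\cite{St} Tags 0B8F, 0B7S). A thickening of a scheme is a scheme, and an algebraic space locally of finite type over $k$ with the preceding property over $\bar k$ is a scheme (\cite{St} Tag 0B88). Hence $\fG_\red$ is a scheme, and $\fG$ is a flat formal scheme.

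\step{4}{Smoothness}
Consider $[\iota]:\fF\to\fG$. By \eqref{cartesian}, its base change to $\fP$ is $\fE(\iota)\to\fP$. For $y=\iota$, the morphism $\hat\fY\to\fF_{R''}$ in \eqref{localform} is an isomorphism. So $\fE(\iota)\to\fP$ is an isomorphism on the completions considered there. By finite flat descent, $[\iota]$ identifies $\fF$ with the completion of $\fG$ at the identity. Every closed point of $\fG$ lifts to some $R''$-valued point. Translating by such points, we see that $\fG$ is smooth.

\step{5}{The morphism to $G$}
Let $\fC\subseteq\fG$ be an affine open subset. Cover it by a finite disjoint union $\fC'$ of affine open parts of $\fP$. The two pullbacks of $p$ to $C'\times_CC'$ agree.

The morphism $(x,x')\mapsto x^{-1}x'$ maps $\hat\Delta_\fC$ to $\fF$. Its composite with $\iota$ satisfies condition (ii) of Proposition \ref{descent}, because $y\mapsto[y]$ is injective and multiplicative on smoothable points. So $p$ descends to $\phi:\fG^\urig\to G$.

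Pulling back to $\fE(y)$ shows that $\phi\circ[y]^\urig=y$ for all smoothable $y$. Thus $\phi$ is a homomorphism which is injective on $\bar K$-points and extends $\iota$. Hence it is an \'etale monomorphism.
\end{proof}

\section{Formal N\'eron models}

\subsection{The comparison theorem}
If $\fX$ is of locally tf type and $\phi:\fX^\rig\to X$ is a morphism, then $\phi^\ur:\fX^\urig\to X^\ur$ is defined by gluing over the affine open parts of $\fX$. So $\fX$ need not be quasi-paracompact.

\begin{thm}\label{comparison}
Let $X$ be a smooth, separated and quasi-paracompact rigid space. Then $X$ has a N\'eron model if and only if $X^\ur$ has one. If $(\fX,\phi)$ is the N\'eron model of $X$, then $(\fX,\phi^\ur)$ is that of $X^\ur$.
\end{thm}

\begin{proof}
Let $(\fX,\phi)$ be the N\'eron model of $X$. We first show that $\phi$ is smooth. Let $\fU\subseteq\fX$ be affine, open and connected. By Proposition \ref{throughtf}, $\phi|_{\fU^\rig}=h\circ j^\rig$ with $j:\fU\to\fB$ and $h$ smooth. The mapping property gives $h'\colon\fB\to\fX$ inducing $h$, and it shows that $h'j$ is the inclusion of $\fU$. Since $h$ is smooth, $\phi$ is submersive at every point of $\fU^\rig$.

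Now let $\fZ$ be smooth of locally ff type. Suppose that $\alpha,\beta:\fZ\to\fX$ induce the same morphism to $X^\ur$. To show that $\alpha=\beta$, we may assume that $\fZ$ is affine and connected and that $\alpha,\beta$ map into affine open sets $\fU,\fV$. Then $E=\fU^\rig\times_X\fV^\rig$ is a smooth affinoid space. By Proposition \ref{throughtf}, $(\alpha,\beta):Z\to E^\ur$ factors through a smooth affine $\fB$ of tf type. The two resulting morphisms $\fB\to\fU$ and $\fB\to\fV$ agree in $\fX$, by the mapping property. So $\alpha=\beta$.

By this uniqueness, it suffices to extend a given $f:Z\to X^\ur$ locally on $\fZ$. Locally $f=h^\ur\circ j^\urig$, and $h$ extends to $\fB\to\fX$. Thus $(\fX,\phi^\ur)$ is the N\'eron model of $X^\ur$.

Conversely, let $(\fX,\psi)$ be the N\'eron model of $X^\ur$, and let $\fU\subseteq\fX$ be affine, open and connected. By Proposition \ref{throughtf} and the mapping property, the inclusion of $\fU$ factors as $\fU\to\fB\to\fX$ with $\fB$ smooth of tf type. An ideal of definition of $\fX$ pulls back into $\pi\O_\fB$, so its restriction to $\fU$ lies in $\pi\O_\fU$. Hence $\fX$ is of locally tf type. By \cite{Ka2} 7.1, $(\fX,\psi^{\mathrm r})$ is then the N\'eron model of $X$.
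\end{proof}

\begin{cor}
Let $G$ be a smooth quasi-paracompact rigid group. Then $(\fG,\phi^\ur)$ is the N\'eron model of $G^\ur$ in the following cases.
\begin{enumerate}
\item $\fG$ is a smooth formal group scheme of locally tf type, and $\phi:\fG^\rig\to G$ is a homomorphism and a retrocompact open immersion whose image contains all points over finite unramified extensions of $K$.
\item $G$ is the analytification of a smooth algebraic group with a N\'eron lft-model, and $\fG$ is the completion of that model.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $(\fG,\phi)$ is the N\'eron model of $G$, by \cite{BS} 1.4, 6.2 and 6.6; see \cite{Ka2} Theorem 1.2.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{existence}
For a smooth uniformly rigid group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has a N\'eron model $(\fG,\phi)$.
\item There is a morphism $Q\to G$, with $Q$ quasi-compact, through which all pointed families factor.
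\item Each $\cD_n$ is a finite $R$-module.
\end{enumerate}
In this case $\fG$ is separated, $\phi$ is an \'etale monomorphism, and the completion of $\fG$ at the identity is $\Spf\Hom_R(\cD,R)$.
\end{thm}

\begin{proof}
Assume (i). A pointed family extends to a morphism $\fS\times\D^n\to\fG$. By uniqueness, this morphism maps $\fS\times0$ to the unit section. So it factors through any affine open neighborhood of that section, which gives (ii). Proposition \ref{bounded} shows that (ii) implies (iii).

Assume (iii), and take $(\fG,\phi)$ from Proposition \ref{model}. Every morphism $Z\to G$ with $\fZ$ smooth extends locally to $\fZ\to\fG$. The extensions are unique because $\phi$ is a monomorphism and $\fZ$ is flat, so they glue.
\end{proof}

\begin{cor}
Every quasi-compact smooth uniformly rigid group $G$, and in particular every smooth semi-affinoid group, has a N\'eron model $\fG$. If $k$ is perfect, then $\fG$ is quasi-compact.
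\end{cor}

\begin{proof}
For existence, take $Q=G$. For the second assertion, note that the unramified points of a semi-affinoid space lie in an affinoid subdomain, since a topologically nilpotent generator has absolute value at most $|\pi|$ at such points. So the unramified points of $G$ lie in finitely many smooth affinoid spaces. These have weak N\'eron models (\cite{BS} 3.3). Hence there are a smooth quasi-compact $\fZ$ of tf type and a morphism $Z\to G$ through which all unramified points factor.

If $k$ is perfect, every closed point of $\fG$ lifts to an unramified point. So the image of $\fZ\to\fG$ contains all closed points, and $\fG$ is quasi-compact.
\end{proof}

\begin{cor}
If a smooth uniformly rigid group has a N\'eron model, then so does each of its smooth closed subgroups. A smooth quasi-paracompact rigid group $G$ has a N\'eron model if and only if $G^\ur$ satisfies condition \textup{(ii)} or \textup{(iii)} of Theorem \ref{existence}.
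\end{cor}

\begin{proof}
For the first assertion, replace $Q$ by the preimage of the subgroup. The second follows from Theorems \ref{comparison} and \ref{existence}.
\end{proof}

\end{document}
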